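# Equivariant harmonic maps: a short uniqueness proof for symmetric spaces, and a counterexample for buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daskalopoulos and Mese state an existence and uniqueness theorem for equivariant harmonic maps to symmetric spaces and to locally finite Euclidean buildings. We give short proofs, under weaker hypotheses, of existence for both kinds of target and of uniqueness for symmetric spaces. The uniqueness proof comes down to the fact that a nonnegative affine function on $\mathbb R$ is constant. The remaining assertion, uniqueness for buildings, is false. We give counterexamples in every rank and prove a corrected statement.

## 1. Introduction

Let $M$ be a connected Riemannian manifold with universal cover $\tilde M$ and fundamental group $\Gamma$. Let $X$ be a proper CAT(0) space and $\rho:\Gamma\to\operatorname{Isom}(X)$ a homomorphism. We write $\gamma x$ for $\rho(\gamma)x$.

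An equivariant map $u:\tilde M\to X$ has energy $E(u)=\int_M|du|^2$ in the sense of Korevaar and Schoen [KS]. We call $u$ *harmonic* if its energy is finite and minimal among equivariant maps. This is the meaning used in [DM, Lemma 3.1]. Remark 1 treats solutions of the harmonic map equation that are not assumed to minimize.

Consider three hypotheses:

- **(i)** $\Gamma$ fixes no point of the boundary at infinity $\partial X$.
- **(ii)** Some equivariant map has finite energy.
- **(iii)** $\Gamma$ preserves no nonempty closed convex proper subset of $X$.

Theorem 1.1 of Daskalopoulos and Mese [DM] asserts that, for $M$ of finite volume, there is exactly one harmonic map in each of two cases:

- $X$ is an irreducible symmetric space of noncompact type, and (i) and (ii) hold.
- $X$ is a locally finite Euclidean building, and (i), (ii) and (iii) hold.

**The theorem cannot be proved as stated, because uniqueness fails in the second case.** Theorem A contains all its other assertions, and Theorem B gives the counterexamples.

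**Theorem A.** *Assume (i) and (ii). The manifold $M$ need not be complete or have finite volume.*

1. *A harmonic map exists.*
2. *It is unique if $X$ is a symmetric space of noncompact type, irreducible or not, or more generally a real-analytic Hadamard manifold.*

**Theorem B.** *In each case below there are a closed Riemannian surface $M$ and a surjection $\rho:\pi_1(M)\to\Lambda$ that satisfies (i), (ii) and (iii) and admits a one-parameter family of distinct harmonic maps.*

1. *$X$ is the $4$-regular tree, and $\Lambda$ is the free group of rank two acting on it as on its Cayley graph. Here $M$ has genus two.*
2. *$X$ is the Bruhat–Tits building of $\mathrm{SL}_n(\mathbb Q_p)$, $n\ge2$, and $\Lambda$ is any finitely generated dense subgroup, for example $\mathrm{SL}_n(\mathbb Z[1/p])$.*

These buildings are locally finite, thick and irreducible. So assuming higher rank or Zariski density does not restore uniqueness. Theorem C in Section 5 shows what survives: harmonic maps to a building differ by local translations, and they are unique under additional hypotheses.

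### Previous work

Existence is known, through work of Donaldson [Do], Corlette [Co], Labourie [La], Gromov–Schoen [GS] and others. It is quoted without proof in [DM]. Section 3 gives the usual direct method, for which we claim no novelty.

For uniqueness in symmetric spaces we know three routes.

- Corlette's argument [Co, Proposition 2.3] uses flat bundles and gauge theory.
- The proof in [DM] starts from the second variation formula. It matches all covariant derivatives of the geodesic homotopy with those of a family of transvections, and then applies Sampson's unique continuation theorem.
- The classical route, due to Hartman [Ha], Schoen–Yau [SY] and Sunada [Su], shows that two harmonic maps are at constant distance and are joined by a homotopy with parallel variation field. For analytic targets this homotopy continues for all time. Riestenberg and Smillie [RS, §5] recently isolated the relevant property, the extendability of parallel Jacobi fields.

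For maps from surfaces to trees, Daskalopoulos, Dostoglou and Wentworth [DDW, §3] proved uniqueness under a no-folding condition, and also when the Hopf differential has a zero of odd order. For pluriharmonic maps to buildings, Deng and Mese [DeM, Theorem B] proved uniqueness up to translation near almost every point.

### What is new

Our uniqueness proof takes convexity and analytic continuation from the classical route, but applies them to a single scalar function, the energy density at a point. This removes the constant-distance step and the parallel variation field. It also needs no transvections, higher derivatives or unique continuation for harmonic maps.

To our knowledge Theorem B is new. Theorem C is a counterpart of the Deng–Mese result that holds at every point of an arbitrary Riemannian domain. Its proof does not use the Gromov–Schoen theorem on the singular set.

### Standard facts

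We use the following local facts about Sobolev maps to a proper CAT(0) space. None involves a group action. Here $\Omega$ is a connected, relatively compact, smooth domain in $\tilde M$.

**(F1) Poincaré inequality.** We have $\int_\Omega\int_\Omega d^2(u(p),u(q))\,dp\,dq\le C_\Omega\int_\Omega|du|^2$. As for real functions, this follows by integrating along segments in coordinate balls; see [HKST].

**(F2) Compactness.** Fix $o\in X$. If $\int_\Omega\big(d^2(u_j,o)+|du_j|^2\big)$ is bounded, then a subsequence of $(u_j)$ converges in $L^2(\Omega)$. Energy is lower semicontinuous under $L^2$ convergence [KS, Theorems 1.13 and 1.6.1].

**(F3) Regularity.** A map that minimizes energy on small balls is locally Lipschitz [KS, Theorem 2.4.6]. If $X$ is a Riemannian manifold, it is then smooth by elliptic regularity. This applies to harmonic maps, since a modification on a small ball extends equivariantly.

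## 2. Uniqueness for symmetric spaces

*Proof of Theorem A(2).* Let $u_0,u_1$ be harmonic. For **every** $s\in\mathbb R$, define a smooth equivariant map and its energy density by

$$u_s(p)=\exp_{u_0(p)}\!\big(s\,\exp_{u_0(p)}^{-1}u_1(p)\big),\qquad e_p(s)=|du_s|^2(p).$$

Let $(Z_i)$ be an orthonormal basis of $T_p\tilde M$. Then $e_p=\sum_i|J_i|^2$, where the $J_i(s)=du_s(Z_i)$ are Jacobi fields along the geodesic $c(s)=u_s(p)$. This gives two properties of $e_p$.

- It is convex, because $(|J|^2)''=2|J'|^2-2\langle R(J,\dot c)\dot c,J\rangle\ge0$.
- It is real-analytic, because the Jacobi equation has analytic coefficients in a parallel frame. In a symmetric space the coefficients are constant.

Convexity gives $2e_p(\tfrac12)\le e_p(0)+e_p(1)$, while minimality gives $2E(u_{1/2})\ge E(u_0)+E(u_1)$. By continuity in $p$, the first inequality is therefore an equality at every $p$. Hence $e_p$ is affine on $[0,1]$, and by analyticity it is affine on $\mathbb R$. Being nonnegative, it is constant.

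Fix $p$. For $\gamma\in\Gamma$, choose a smooth path $\alpha$ from $p$ to $\gamma p$. For all $s\in\mathbb R$,

$$d\big(c(s),\gamma c(s)\big)=d\big(u_s(p),u_s(\gamma p)\big)\le\int_\alpha|du_s|=\int_\alpha|du_0|.$$

If $u_0(p)\neq u_1(p)$, then $c$ is nonconstant, and this bound says that every $\gamma$ fixes $c(+\infty)$. That contradicts (i), so $u_0=u_1$. ∎

**Remark 1.** If $M$ is complete and has finite volume, the proof also gives uniqueness among all equivariant finite-energy solutions of the harmonic map equation. Only the step showing that $e_p$ is affine on $[0,1]$ changes. We argue as in [SY].

The function $\delta=d(u_0,u_1)$ on $M$ is subharmonic, because $d$ is convex on $X\times X$. Also $|\nabla\delta|\le|du_0|+|du_1|\in L^2\subset L^1$. Take a compactly supported cutoff $\chi\ge0$ with $\chi=1$ on a ball $B_r$ and $|\nabla\chi|\le1/r$. Testing $\Delta\delta\ge0$ against $\chi\arctan\delta$ gives

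$$\int_{B_r}\frac{|\nabla\delta|^2}{1+\delta^2}\le\frac{\pi}{2r}\int_M|\nabla\delta|.$$

Letting $r\to\infty$ shows that $\delta$ is constant. The first variation formula reads $d(\delta^2)=2\langle\partial_su_s,du_s\rangle\big|_{s=0}^{s=1}$. Take its divergence and use the equation for $u_0$ and $u_1$. The result is $0=\Delta\delta^2=e_p'(1)-e_p'(0)$, so the convex function $e_p$ is affine on $[0,1]$.

## 3. Existence

*Proof of Theorem A(1).* By (ii), there is an energy-minimizing sequence $(u_j)$ of equivariant maps with bounded energy. Their energies on each $\Omega$ are bounded too, since $\Omega\to M$ has bounded multiplicity.

Fix a small ball $B\subset\tilde M$. By (F1) on $B$ and Fubini's theorem, there are points $x_j\in X$ such that $\int_Bd^2(u_j,x_j)$ is bounded. By (F1) on $\Omega\supset B$ and the triangle inequality,

$$\sup_j\int_\Omega d^2(u_j,x_j)<\infty\quad\text{for every }\Omega.\tag{1}$$

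For $\gamma\in\Gamma$, equivariance gives

$$d(x_j,\gamma x_j)\le d(x_j,u_j(\gamma q))+d(u_j(q),x_j).$$

Integrating over $q\in B$ and using (1), we get $\sup_jd(x_j,\gamma x_j)<\infty$. So any accumulation point of $(x_j)$ in $\partial X$ is fixed by $\Gamma$. Since $X\cup\partial X$ is compact, (i) forces $(x_j)$ to be bounded.

By (1), (F2) and a diagonal argument, a subsequence converges in $L^2_{\rm loc}$ to an equivariant map $u$. Cover $M$, up to a null set, by countably many disjoint small balls. Lower semicontinuity on each ball and Fatou's lemma give $E(u)\le\liminf E(u_j)$. Thus $u$ is harmonic. ∎

## 4. Uniqueness fails for buildings

In a building, two geodesic lines can share a segment and then separate. A harmonic map can slide along such a segment.

**Lemma 2.** *Let $g_1,\dots,g_k$ be isometries of a proper CAT(0) space $X$ with no common fixed point at infinity. Suppose there are unit-speed geodesic lines $c_i$ and numbers $\ell_i>\varepsilon>0$ such that*

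$$g_ic_i(x)=c_i(x+\ell_i)\ \text{ for all }x\in\mathbb R,\qquad c_1=\dots=c_k\ \text{ on }[0,2\varepsilon].$$

*Then there are a closed Riemannian surface $M$ of genus $k$, a surjection $\rho:\pi_1(M)\to\langle g_1,\dots,g_k\rangle$, and pairwise distinct harmonic maps $u_t$ for $0\le t\le\varepsilon$.*

*Proof.* **The surface.** Let $C_i=\mathbb R/\ell_i\mathbb Z$, and let $T_i=C_i\times\mathbb R/\mathbb Z$ be the flat torus with coordinate $z=x+\sqrt{-1}\,y$. Slit each $T_i$ along $[0,\varepsilon]\times\{0\}$. Glue the upper bank of the slit in $T_i$ to the lower bank in $T_{i+1}$, preserving $x$, with indices taken modulo $k$.

This standard construction gives a closed Riemann surface $M$ of genus $k$. The form $dz$ is holomorphic on $M$, with a zero of order $k-1$ at each of the two ends of the slit. Give $M$ any smooth conformal metric. Energy is conformally invariant in dimension two, so we may compute it in the flat coordinates $(x,y)$.

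**The representation.** Let $N$ be the graph obtained from the circles $C_i$ by identifying their arcs $[0,\varepsilon]$. The group $\pi_1(N,0)$ is free on the loops $\gamma_i$ that go once around $C_i$. Define a homomorphism $\theta$ on it by $\theta(\gamma_i)=g_i$.

The projections $(x,y)\mapsto x$ fit together to give a continuous map $P:M\to N$. Each $\gamma_i$ is the image of the loop $y=0$ in $T_i$, run along the upper bank. So $P_*$ is surjective on fundamental groups. Put $\rho=\theta\circ P_*$.

**The maps.** Let $\tilde c_i:\mathbb R\to\tilde N$ be the lift of $C_i$ through the base point. Every point of $\tilde N$ has the form $\gamma\tilde c_i(x)$ with $\gamma\in\pi_1(N,0)$. The identifications among these points are generated by

$$\gamma\gamma_i\tilde c_i(x)=\gamma\tilde c_i(x+\ell_i)\quad(x\in\mathbb R),\qquad\gamma\tilde c_i(x)=\gamma\tilde c_j(x)\quad(0\le x\le\varepsilon).$$

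For $0\le t\le\varepsilon$, the hypotheses show that the formula

$$\phi_t\big(\gamma\tilde c_i(x)\big)=\theta(\gamma)\,c_i(x+t)$$

respects both kinds of identification. Put $u_t=\phi_t\circ\tilde P$, where $\tilde P:\tilde M\to\tilde N$ is the based lift of $P$.

The maps $u_t$ are Lipschitz and $\rho$-equivariant. They are distinct, since $u_t$ sends the base point to $c_1(t)$. Each has unit speed in $x$ and is locally independent of $y$. Therefore

$$E(u_t)=\sum_i\operatorname{Area}(T_i)=\sum_i\ell_i.$$

**Minimality.** By Theorem A(1) and (F3), there is a locally Lipschitz harmonic map $w$. For $0<y<1$, the circle $C_i\times\{y\}$ misses the slit, and $\rho$ sends its class to a conjugate of $g_i$. Such an isometry translates a geodesic line by $\ell_i$, so it moves every point of $X$ by at least $\ell_i$.

Along a lift of this circle we therefore have $\int_0^{\ell_i}|\partial_xw|\,dx\ge\ell_i$, where $|\partial_xw|$ is the metric speed. By Cauchy–Schwarz, $\int_0^{\ell_i}|\partial_xw|^2dx\ge\ell_i$. Since $|dw|^2=|\partial_xw|^2+|\partial_yw|^2$ almost everywhere, integrating in $y$ and summing over $i$ gives

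$$E(w)\ge\sum_i\ell_i=E(u_t).$$

So every $u_t$ is a global minimizer. ∎

*Proof of Theorem B(1).* Let $X$ be the Cayley tree of the free group $\Lambda=\langle a,b\rangle$, with edges of length one. It is a locally finite Euclidean building of dimension one.

The element $a$ fixes only the ends $a^{\pm\infty}$, and $b$ fixes only $b^{\pm\infty}$, so (i) holds. A nonempty invariant convex set contains a vertex, hence every vertex, so (iii) holds.

Take the generators $g_1=a$ and $g_2=ab$, with $\ell_1=1$ and $\ell_2=2$. Their axes are

$$c_1:\ \dots,1,\,a,\,a^2,\,a^3,\dots\qquad\qquad c_2:\ \dots,1,\,a,\,ab,\,aba,\dots$$

They share the oriented edge from $1$ to $a$. Lemma 2 with $\varepsilon=\frac12$ gives the family of harmonic maps, and in particular gives (ii). ∎

**Remark 3 (the step that fails in [DM]).** In [DM, §3.3], a local computation is used to conclude that $d(u_t(p),u_t(q))$ is independent of $t$ for *all* $p,q\in\tilde M$. In the example above, choose $p$ and $q$ lying over $\tilde c_1(1)$ and $\tilde c_2(1)$. Then

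$$d(u_t(p),u_t(q))=d\big(c_1(1+t),c_2(1+t)\big)=2t.$$

The passage from local to global fails because parallelism of *segments* is not transitive when geodesics branch. The example is consistent with the odd-order criterion of [DDW], since its Hopf differential is a constant multiple of the square $dz^2$.

*Proof of Theorem B(2).* Put $G=\mathrm{SL}_n(\mathbb Q_p)$. We use the following standard properties of its building [AB]. The action of $G$ is continuous, has open point stabilizers, and is transitive on apartments. The stabilizer of an apartment induces the affine Weyl group on it. Every point of $\partial X$ lies in the boundary of an apartment.

The affine Weyl group fixes no point at infinity of its apartment and preserves no nonempty convex proper subset of it. Hence $G$ satisfies (i) and (iii). By continuity, so does the dense subgroup $\Lambda$. It remains to find generators of $\Lambda$ to which Lemma 2 applies.

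Let $g=\operatorname{diag}(p^{m_1},\dots,p^{m_n})$, where the $m_i$ are distinct integers with sum zero. It translates a line $c$ in the standard apartment by some $\ell>0$. Let $K\le G$ be the open subgroup that fixes $c([0,\ell])$ pointwise.

*Every $h\in gK$ has an axis that agrees with $c$ on $[0,2\ell]$.* Indeed, $hc(x)=c(x+\ell)$ for $0\le x\le\ell$. So the path

$$c_h(x+m\ell)=h^mc(x)\qquad(0\le x\le\ell,\ m\in\mathbb Z)$$

agrees with $c$ on $[0,2\ell]$ and is translated by $h$. It is therefore a local geodesic, and hence a geodesic.

*The set $gK$ generates $G$.* The group it generates contains $g$ and $K$. Since $K$ is open, it contains the elementary matrices $I+xE_{ij}$ for all small $x$. Conjugating by powers of $g$ produces all elementary matrices, and these generate $G$.

*The set $S=\Lambda\cap gK$ generates $\Lambda$.* Since $S$ is dense in the open set $gK$, the group $\langle S\rangle$ is dense in $G$. It contains $\Lambda\cap K$, because $h(\Lambda\cap K)\subset S$ for $h\in S$. Given $\lambda\in\Lambda$, choose $\mu\in\langle S\rangle\cap\lambda K$. Then $\lambda^{-1}\mu\in\Lambda\cap K$, so $\lambda\in\langle S\rangle$.

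As $\Lambda$ is finitely generated, finitely many elements $g_1,\dots,g_k$ of $S$ generate it. Apply Lemma 2 to them with $\varepsilon=\ell/2$, letting $\theta$ take its values in $\Lambda$. ∎

## 5. What is true for buildings

**Theorem C.** *Let $X$ be a locally finite Euclidean building, and assume (i) and (ii).*

1. *Any two harmonic maps $u_0,u_1$ are at a constant distance $\delta$, and their geodesic interpolations $u_s$, $0\le s\le1$, are harmonic. Evaluation at any point of $\tilde M$ identifies the set of harmonic maps with a nonempty compact convex subset of $X$.*

2. *The family $u_s$ is locally a translation. Precisely, for every $p\in\tilde M$ and all but finitely many $s_0\in[0,1]$, a neighborhood of $u_{s_0}(p)$ is isometric to an open subset of a product $\mathbb R^m\times Y$ in which*
$$u_s(q)=\big(f(q)+sv,\ w(q)\big)\tag{2}$$
*for all $(q,s)$ in a neighborhood $U\times I$ of $(p,s_0)$. Here $f:U\to\mathbb R^m$ is a harmonic function and $v$ is a constant vector of length $\delta$.*

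3. *Suppose that $M$ carries no nonzero closed and coclosed $L^2$ one-form; for example, $M$ is closed and $b_1(M)=0$. If a harmonic map $u$ sends some point $p$ into an open chamber and $du_p$ is surjective, then $u$ is the only harmonic map. In particular, for such $M$, the assertion of [DM] holds when $X$ is a tree.*

*Proof.* **Part 1.** The convexity inequality [KS, (2.2vi)] states that, almost everywhere,

$$|du_s|^2\le(1-s)|du_0|^2+s|du_1|^2-s(1-s)|\nabla d(u_0,u_1)|^2.\tag{3}$$

Integrating over $M$ proves the first sentence. It follows that evaluation at a point is injective and has convex image, which is nonempty by Theorem A(1). By Section 3, every sequence of harmonic maps has a subsequence converging in $L^2_{\rm loc}$ to a harmonic map. The distances are constant, so the convergence is uniform. This proves compactness.

**Part 2.** The segment $s\mapsto u_s(p)$ lies in an apartment. So for all but finitely many $s_0$, it stays in one open simplex $\tau$ for $s$ near $s_0$. Near $u_{s_0}(p)$ the building is a product $\mathbb R^m\times Y$, where $Y$ is the cone over the link of $\tau$. In this chart $\tau$ lies in $\mathbb R^m\times\{o\}$, where $o$ is the cone point [BH, Chapter I.7].

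Write $u_s=(f_s,w_s)$ on a small connected neighborhood $U\times I$ of $(p,s_0)$. Energy is additive in products, so each $f_s$ is a harmonic function. For $s,t\in I$, Part 1 gives

$$|f_s-f_t|^2+d_Y^2(w_s,w_t)=\delta^2(s-t)^2\quad\text{on }U.$$

The second term vanishes at $p$. Hence the norm of the harmonic function $f_s-f_t$ attains its maximum at $p$. By the maximum principle $f_s-f_t$ is constant, and then the identity forces $w_s=w_t$. The constant is $(s-t)v$, where $v$ is the velocity of $s\mapsto u_s(p)$. This proves (2).

**Part 3.** Suppose $u_0=u$ and $u_1$ are distinct, so that $\delta>0$. For each chart as in (2), the form $\omega=\langle df,v\rangle$ on $U$ is closed and coclosed. We claim that two charts, on $U\times I$ and $U'\times I'$, give the same form at each $q_0\in U\cap U'$.

After interchanging the charts if necessary, choose $a<a'<b'<b$ with $a,a'\in I$ and $b',b\in I'$. The triangle inequality gives

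$$(b-a)\delta\le d\big(u_a(q),u_{a'}(q_0)\big)+(b'-a')\delta+d\big(u_{b'}(q_0),u_b(q)\big),$$

with equality at $q=q_0$. By (F3), the $Y$-components contribute only $O(d(q,q_0)^2)$ to the two distances on the right. So by (2), the right side is differentiable at $q_0$, with differential $(\omega'-\omega)/\delta$. It has a minimum there, which proves the claim.

The local forms therefore define a form $\omega$ on $\tilde M$. It descends to $M$, since $\Gamma$ permutes the charts. By (3), $|\omega|^2\le\delta^2(|du_0|^2+|du_1|^2)$, so $\omega$ is in $L^2$. The hypothesis on $M$ now gives $\omega=0$.

At the given point $p$, however, we may take $s_0=0$ in Part 2, with $\tau$ the open chamber and $Y$ a point. Then $\omega_p=\langle du_p,v\rangle$, which is nonzero because $du_p$ is surjective. This contradiction proves uniqueness.

Finally, let $X$ be a tree and assume (iii). A harmonic map $u$ is then nonconstant, so its image contains an arc of some open edge $e$. On $u^{-1}(e)$, the map $u$ is a smooth real function taking uncountably many values. Its differential is therefore nonzero somewhere, and the criterion applies. ∎
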